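\documentclass[12pt,a4paper]{amsart}

\usepackage{amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2cm, right=2cm, top=3cm, bottom=3cm]{geometry}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\sk{\mathcal K}
\def\sn{\mathcal N}
\def\sa{\mathcal A}
\def\mz{\mathcal Z}
\def\hz{\widehat{\mathcal Z}}
\def\zk{\mathcal{Z_K}}
\def\cpk{(\C P^{\infty})^{\sk}}
\def\wh{\widetilde H}
\def\wdel{\widetilde W_{\Delta}}
\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}{Construction}
\newtheorem{exm}[theorem]{Example}

\title[Higher Whitehead products with indeterminacy]{Higher Whitehead products with indeterminacy and unrealizable spheres in moment-angle complexes}
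\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Toric topology assigns two polyhedral products to a simplicial complex $\sk$ on $m$ vertices: the moment-angle complex $\zk$ and the Davis--Januszkiewicz space $\cpk$ (see~\cite{BP}). Their homotopy groups differ only in dimension $2$, where the second space has canonical generators $\mu_1,\dots,\mu_m$. Higher Whitehead products of these generators therefore give maps from spheres to $\zk$.

Such products were brought into toric topology by Panov and Ray~\cite{PR}. They are known to decompose $\zk$ into a wedge of spheres for flag complexes with chordal $1$-skeleton~\cite{GPTW} and for totally fillable complexes~\cite{IK2}. Their canonical representatives were studied by Abramyan and Panov~\cite{AP}, Zhuravleva~\cite{Zh}, and Grbi\'c, Simmons and Staniforth~\cite{GSS}. Recently Panov, Theriault and Vylegzhanin~\cite{PTV} proved that the $\mu_i$ generate $\pi_*(\cpk)$ under ordinary Whitehead products and compositions exactly when $\sk$ is flag.

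Let $B_\Delta$ be the class of those $\sk$ for which $\zk$ has the homotopy type of a wedge of spheres. A problem of Buchstaber and Panov \cite[Problem~8.4.5]{BP} asks whether these spheres are always given by iterated higher Whitehead products of the $\mu_i$. Abramyan~\cite[\S7]{Ab} gave a negative answer using the complex $(\partial\Delta^2*\partial\Delta^2)\cup\Delta^2\cup\Delta^2$, and we know of no stronger negative result. In his theorem each bracket has one canonical value, and products with a trivial inner bracket are discarded. However, a higher Whitehead product in the sense of Hardie~\cite{Ha} and Porter~\cite{Po} is a set of homotopy classes, and the missing sphere of Abramyan's example can be found in the set $[\mu_1,\mu_2,\mu_3,[\mu_4,\mu_5,\mu_6]]$ (see Example~\ref{abr}). So that example does not decide the question for such products.

Our main result is a negative answer with no restriction on the arguments or on the indeterminacy (see Theorem~\ref{main}). For the complex
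\[
\sk=(\partial\Delta^2*\partial\Delta^3*\partial\Delta^4)\cup\Delta^2\cup\Delta^3\cup\Delta^4
\]
the space $\zk$ is a wedge of spheres with a single top sphere $S^{21}$, and \emph{every element of every higher Whitehead product of arbitrary homotopy classes of $\cpk$ has even degree on this sphere}. Hence the sphere cannot be obtained from classes of lower dimension by any sequence of sums, compositions and higher Whitehead products. This complex is the first member of an infinite family.

We also determine, in a range of dimensions, which spheres are realized by iterated products of the $\mu_i$. For every $\sk$ there is an obstruction coming from those full subcomplexes which are minimal cycles but not boundaries of simplices (see Theorem~\ref{obstr}). Suppose that $\sk\in B_\Delta$, $r\ge2$, and each missing face has either two or more than $r$ vertices. Then this is the only obstruction over $\Z$ if $\dim\sk\le r$, and the only one over $\Q$ if $\dim\sk\le 2r-2$ (see Theorem~\ref{class}). In particular, this settles the question for every complex of dimension at most $2$. The bound $2r-2$ cannot be replaced by $2r-1$ (see Example~\ref{sharp}). As an application we find a $2$-dimensional complex on $6$ vertices with a sphere $S^9$ no nonzero multiple of which is realized by iterated products, and we show that each of the numbers $2$, $6$, $9$ is the least possible (see Theorem~\ref{least}).

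\section{Preliminaries}

Let $\sk$ be a simplicial complex on $[m]=\{1,\dots,m\}$ containing all one-element sets. We write $\Delta(I)$ for the simplex on a set $I$ and $\sk_J$ for the full subcomplex on $J$. For a face $P$ we put $\sk\setminus P=\{I\in\sk\mid P\not\subset I\}$; this is regarded as a complex on the same set $[m]$. A \emph{missing face} is a minimal non-face. The complex is \emph{$r$-neighbourly} if all sets of at most $r$ vertices are faces.

For a pair of spaces $(X,A)$, the polyhedral product $(X,A)^\sk$ consists of the points $x\in X^m$ with $\{j\mid x_j\notin A\}\in\sk$. One may also use a different pair for each vertex. We have $\zk=(D^2,S^1)^\sk$ and $\cpk=(\C P^\infty,pt)^\sk$, with base points $1\in D^2$ and $pt=[1:0:\cdots]$. On both spaces, $e_j$ denotes the self-map which replaces the $j$-th coordinate by the base point. These maps are commuting idempotents, and they exhibit each $\mz_{\sk_J}$ as a retract of $\zk$.

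Embed $D^2$ in $S^\infty$ by $z\mapsto(z,\sqrt{1-|z|^2},0,\dots)$ and project to $\C P^\infty$. This gives a map $\rho\colon(D^2)^m\to(\C P^\infty)^m$. The space $\zk$ is $2$-connected, and $\rho\colon\zk\to\cpk$ is the homotopy fibre of the inclusion $\cpk\subset(\C P^\infty)^m$ \cite[Ch.~4]{BP}. We use $\rho$ to identify $\pi_n(\zk)$ with $\pi_n(\cpk)$ for $n\ge3$, and write $h\colon\pi_n(\zk)\to H_n(\zk)$ for the Hurewicz homomorphism. Thus $\sk\in B_\Delta$ if and only if $\wh_*(\zk)$ is free and $h$ is onto it. This property passes to full subcomplexes.

The disc $D^2$ has cells $1$, $S$, $D$ of dimensions $0$, $1$, $2$. For $I\in\sk_J$ let $\chi(J\setminus I,I)$ be the cell of $\zk$ with factors $D$ on $I$, $S$ on $J\setminus I$ and $1$ elsewhere. Let $\hz_{\sk_J}$ be the image of $\mz_{\sk_J}$ in the smash product $(D^2)^{\wedge J}$. The correspondence $I\mapsto\pm\chi(J\setminus I,I)$ identifies the augmented simplicial chains of $\sk_J$, shifted by $|J|+1$, with the reduced cellular chains of $\hz_{\sk_J}$.

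\begin{theorem}[{\cite[\S4.5]{BP}}]\label{hochster}
This correspondence induces an isomorphism, natural for inclusions of complexes,
\[
\wh_n(\zk)\cong\bigoplus_{\varnothing\ne J\subset[m]}\wh_{n-|J|-1}(\sk_J).
\]
\end{theorem}

We treat $\wh_{k-1}(\sk_J)$ as a subgroup of $H_{|J|+k}(\zk)$. The map $e_j$ kills it if $j\in J$ and fixes it otherwise.

Let $\Pi=S^{n_1}\times\dots\times S^{n_t}$, where $t\ge2$ and all $n_i\ge2$, and put $\dim\Pi=n+1$. Then $\Pi$ is obtained from the fat wedge $T$ by attaching the top cell along a map $\omega\colon S^n\to T$. This map is zero in reduced homology, and $H^i(\Pi)=H^i(T)$ for $i\le n$. The \emph{higher Whitehead product} \cite{Ha,Po} of classes $\alpha_i\in\pi_{n_i}(X)$ is the set
\[
[\alpha_1,\dots,\alpha_t]=\{f\circ\omega\mid f\colon T\to X,\ f|_{S^{n_i}}\simeq\alpha_i\}\subset\pi_n(X).
\]
Let $\mu_j$ be the bottom cell of the $j$-th copy of $\C P^\infty$ in $\cpk$. Inside a bracket, $\mu_I$ stands for the list of all $\mu_j$ with $j\in I$.

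\begin{defn}
A \emph{Whitehead element} is an element of a product $[\alpha_1,\dots,\alpha_t]$ with arbitrary $\alpha_i\in\pi_*(\cpk)$. It is \emph{coordinate} if each two-dimensional argument is a multiple, possibly zero, of some $\mu_j$. Consider the smallest set which contains $\mu_1,\dots,\mu_m$ and contains all of $[\alpha_1,\dots,\alpha_t]$ whenever it contains $\alpha_1,\dots,\alpha_t$. Its elements of dimension at least $3$ are called \emph{iterated products}.

Let $W(\sk)\subset\wh_*(\zk)$ be the subgroup generated by the Hurewicz images of iterated products. Let $\wdel$ be the class of all $\sk\in B_\Delta$ with $W(\sk)=\wh_*(\zk)$.
\end{defn}

Repeated indices and trivial inner brackets are allowed. Every iterated product is a coordinate Whitehead element. The zero element of $\pi_d$ is an iterated product for each $d\ge3$, since it equals $[\mu_1,[\dots[\mu_1,\mu_1]\dots]]$. By Whitehead's theorem, $\sk\in\wdel$ means that some wedge of linear combinations of iterated products is a homotopy equivalence onto $\zk$. So $\wdel$ contains the class $W_\Delta$ defined in~\cite{Ab} by means of canonical products.

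\begin{exm}\label{abr}
Let $\sk=(\partial\Delta(I)*\partial\Delta(J))\cup\Delta(I)\cup\Delta(J)$ with $I=\{1,2,3\}$ and $J=\{4,5,6\}$. Then $\cpk$ contains
\[
\bigl((\C P^\infty)^{\partial\Delta(I)}\times(\C P^\infty)^{\partial\Delta(J)}\bigr)\cup\bigl((\C P^\infty)^I\times pt\bigr).
\]
The product of $\mu_1,\mu_2,\mu_3$ and $\rho\colon S^5\to(\C P^\infty)^{\partial\Delta(J)}$ maps the fat wedge of $(S^2)^3\times S^5$ into this subspace. The resulting element of $[\mu_I,[\mu_J]]$ lifts to
$\partial(D^6\times D^5)\to (S^5\times S^5)\cup (D^6\times pt)\subset\zk$,
as in \cite[Lemma~4.1]{Ab}. Its Hurewicz image generates $H_{10}(\zk)\cong\Z$, although the inner bracket is null-homotopic.
\end{exm}

The next two lemmas are known; see \cite[\S2]{Po} for the first, and \cite[Lemma~4.1]{Ab}, \cite[Theorem~4.2]{AB} for the second.

\begin{lemma}\label{add}
Let $f,f'\colon T\to X$ agree at the points whose $i$-th coordinate is the base point. Let $f''\colon T\to X$ be obtained by applying a map $S^{n_i}\to S^{n_i}\vee S^{n_i}$ of bidegree $(c,c')$ in the $i$-th coordinate, followed by $f\cup f'$. Then $f''\omega=c(f\omega)+c'(f'\omega)$.
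\end{lemma}

\begin{proof}
Replace the $i$-th factor of $\Pi$ by $S^{n_i}\vee S^{n_i}$ to get $\Pi'$, and let $T'$ be the complement of its two top cells. By the relative Hurewicz theorem, $\pi_{n+1}(\Pi',T')=\Z^2$ and the top cell of $\Pi$ maps to $(c,c')$. Now apply the boundary homomorphism.
\end{proof}

\begin{lemma}\label{sweep}
Let $j\notin J$ and $\beta\in\pi_d(\mz_{\sk_J})$ with $h(\beta)\in\wh_*(\sk_J)$. Then $h([\mu_j,\beta])$ is, up to sign, the image of $h(\beta)$ in $\wh_*(\sk_{J\cup j})$. Consequently, if $\partial\Delta(I)\subset\sk_J$ and $|I|\ge2$, then the class of $\partial\Delta(I)$ in $\wh_*(\sk_J)$ belongs to $W(\sk)$.
\end{lemma}

\begin{proof}
The product lifts to $\partial(D^2\times D^d)\to (S^1\times S^d)\cup (D^2\times pt)\to\zk$, so its Hurewicz image is $\pm S_j\times h(\beta)$. For the second claim start with the inclusion $\partial(D^2)^I\subset\zk$, which belongs to $[\mu_I]$, and bracket it with each $\mu_j$, $j\in J\setminus I$, in turn.
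\end{proof}

\begin{lemma}\label{absorb}
Let $\varnothing\ne P\in\sk$ and $d\ge5$. Let $f$ be a map from the fat wedge of $(S^2)^P\times S^d$ to $\cpk$ which is the standard inclusion on $(S^2)^P$. Then $f\omega$ is an iterated product.
\end{lemma}

\begin{proof}
We define two maps on the fat wedge of $(S^2)^P\times S^2\times S^{d-2}$, with coordinates $(x,u,y)$. The first is the collapse $S^2\times S^{d-2}\to S^d$ followed by $f$; it gives the element $f\omega$. The second is $x\cdot\mu_j(u)$, where $j\in P$ and we use a multiplication with strict unit on $(\C P^\infty)^P\subset\cpk$. It extends over the top cell, so it gives zero. The two maps agree for $u=pt$. Adding them in the coordinate $u$ by Lemma~\ref{add}, we get $f\omega\in[\mu_P,\mu_j,0]$ with $0\in\pi_{d-2}$ and $d-2\ge3$.
\end{proof}

\section{Hurewicz homomorphism and circuits}

Let $v_j\in H^2(\cpk)$ be the class dual to $\mu_j$. For a map $f\colon T\to\cpk$ we put
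\[
\ell_j=f^*v_j\in H^2(T)=H^2(\Pi),\qquad \ell_I=\prod_{j\in I}\ell_j\in H^*(\Pi).
\]
The product of the $v_j$ over a non-face is zero, so
\begin{equation}\label{sr}
\ell_I=0\quad\text{if $I\notin\sk$ and $2|I|<\dim\Pi$.}
\end{equation}
For a coordinate Whitehead element, the $\ell_j$ are linear forms in pairwise disjoint sets of generators of $H^*(\Pi)$. In that case $\ell_I=0$ only if $\ell_j=0$ for some $j\in I$.

\begin{defn}
A pure $(k-1)$-dimensional complex is a \emph{circuit} if its reduced $(k-1)$-cycles form an infinite cyclic group whose generator has a nonzero coefficient on every maximal face. A circuit is \emph{exceptional} if it is not the boundary of a simplex or, equivalently, if it has at least $k+2$ vertices.

Let $c(\sk)$ be the number of full subcomplexes of $\sk$ which are exceptional circuits. Let $\lambda\colon\wh_*(\zk)\to\Z^{c(\sk)}$ be the projection onto the top homology groups of these subcomplexes.
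\end{defn}

\begin{theorem}\label{obstr}
For any $\sk$ and any coordinate Whitehead element $w$ we have $\lambda h(w)=0$. In particular, $W(\sk)\subset\ker\lambda$.
\end{theorem}

\begin{proof}
The projection $\cpk\to(\C P^\infty)^{\sk_J}$ preserves coordinate Whitehead elements and the $J$-components of their Hurewicz images. So we may assume that $\sk$ itself is an exceptional circuit of dimension $k-1$ and that $w=f\omega\in\pi_{m+k}$. We must show that the cycle $h(w)\in\wh_{k-1}(\sk)$ is zero.

Each missing face $I$ satisfies $2|I|\le2k+2<m+k+1=\dim\Pi$. By~\eqref{sr}, it contains a vertex $j$ with $\ell_j=0$. Hence $\{j\mid\ell_j\ne0\}$ is a face. Choose a maximal face $P$ containing it.

Let $Y$ be the polyhedral product with the pair $(\C P^\infty,pt)$ at the vertices of $P$ and $(S^\infty,S^1)$ at the others. It is a principal torus bundle over $\cpk$ with Chern classes $\pm v_j$, $j\notin P$, so $f$ lifts to $Y$. The map $\rho$ has an obvious lift $\rho'\colon\zk\to Y$. Since $Y\to\cpk$ is injective on $\pi_{m+k}$, the class $\rho'w$ factors through $\omega$. Therefore $\rho'_*h(w)=0$.

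Give $S^\infty$ its usual cell structure with one cell in each dimension and $2$-skeleton $D^2$. The map $\rho'$ takes $\chi([m]\setminus P,P)$ onto a cell $\chi'$ of $Y$. A cell having $\chi'$ in its algebraic boundary would have $2$-cells at all vertices of $P$ and at one more vertex. There is no such cell in $Y$, because $P$ is maximal. Thus the coefficient of $\chi'$ is a cocycle, and so $P$ has coefficient zero in $h(w)$. As $\sk$ is a circuit, $h(w)=0$.
\end{proof}

\section{Homotopy constructions}

Here we construct Whitehead elements from stable homotopy classes. The range in which this works is the one in which Iriye and Kishimoto split $\zk$ for neighbourly complexes \cite[Theorem~1.6]{IK1}. For $J\ne\varnothing$ put
\[
G_n(J)=\{w\in\pi_n(\mz_{\sk_J})\mid e_jw=0\text{ for all }j\in J\},
\]
and let $q\colon\pi_n(\mz_{\sk_J})\to\pi_n^s(\hz_{\sk_J})$ be the projection followed by stabilization.

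\begin{lemma}\label{stable}
Let $\sk\in B_\Delta$ be $r$-neighbourly. Then the restriction of $q$ to $G_n(J)$ is injective for $n\le|J|+2r-2$ and surjective for $n\le|J|+2r-1$.
\end{lemma}

\begin{proof}
Represent a basis of $\wh_*(\sk_I)$ by homotopy classes of $\mz_{\sk_I}$ and apply $\prod_{j\in I}(1-e_j)$ to them. This keeps their Hurewicz images and moves them into $G_*(I)$. We obtain wedges of spheres $V_I$ and a homotopy equivalence $\bigvee_{\varnothing\ne I\subset J}V_I\to\mz_{\sk_J}$, under which $e_j$ collapses the $V_I$ with $j\in I$ and fixes the others. The composite $V_J\to\hz_{\sk_J}$ is a homology isomorphism, hence a stable equivalence. By neighbourliness, all spheres of $V_I$ have dimension at least $|I|+r$.

By Hilton's theorem~\cite{Hi}, $\pi_n(\mz_{\sk_J})$ is the direct sum of the groups $\pi_n(S^{\dim b})$ over the basic Whitehead products $b$ of the spheres in the wedge. The subgroup $G_n(J)$ is the sum over those $b$ whose factors have index sets $I$ covering $J$. If such a product has $t\ge2$ factors, then
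\[
\dim b\ge|J|+tr-(t-1)\ge|J|+2r-1.
\]
So $G_n(J)$ contains the sum of the groups $\pi_n$ of the spheres of $V_J$, and equals it for $n\le|J|+2r-2$. By the Freudenthal theorem these groups are stable for $n\le2(|J|+r)-2$, and in particular for $n\le|J|+2r-1$.
\end{proof}

\begin{construction}\label{tower}
Fix a face $P\ne\varnothing,[m]$ and an integer $d\ge3$. Put $Q=[m]\setminus P$ and $\mz(A)=\mz_{\sk_{A\cup Q}}$ for $A\subset P$. Note that $S^1\times\mz(A\setminus j)\subset\mz(A)$ for $j\in A$. Let $\sa$ be a collection of subsets of $P$, possibly empty, which is closed under taking subsets. Denote by $\Gamma(\sa)$ the space of families of maps $g_A\colon(D^2)^A\to\mz(A)$, $A\in\sa$, such that
\begin{equation}\label{bd}
g_A(x_j,x')=(x_j,g_{A\setminus j}(x'))\quad\text{whenever $j\in A$ and $|x_j|=1$.}
\end{equation}
Its base point is the family $\iota_A(x)=(x,1,\dots,1)$.

Let $A\subset P$ be a minimal set not in $\sa$. Formula~\eqref{bd} prescribes $g_A$ on $\partial(D^2)^A$, so $\Gamma(\sa\cup\{A\})\to\Gamma(\sa)$ is a fibration with fibre $\Omega^{2|A|}\mz(A)$ over $\iota$. We get an exact sequence
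\begin{equation}\label{les}
\pi_{d+2|A|}\mz(A)\to\pi_d\Gamma(\sa\cup\{A\})\to\pi_d\Gamma(\sa)\xrightarrow{o_A}\pi_{d+2|A|-1}\mz(A).
\end{equation}
Here $o_A(g)$ is the map on $\partial((D^2)^A\times D^d)$ given by~\eqref{bd} on $\partial(D^2)^A\times D^d$ and by $\iota_A$ on $(D^2)^A\times\partial D^d$. If $A\ne\varnothing$, its composite with $\rho$ factors through the fat wedge of $(S^2)^A\times S^d$, because $\rho$ collapses each boundary circle. Thus
\begin{equation}\label{wh}
o_A(g)=f_g\circ\omega\in[\mu_A,g_\varnothing],
\end{equation}
where $f_g$ is the standard inclusion on $(S^2)^A$.

The same construction can be made stably. Put
\[
E(A)=(D^2)^{\wedge A}\wedge(S^1)^{\wedge(P\setminus A)},\qquad
X(A)=\hz_{\sk_{A\cup Q}}\wedge(S^1)^{\wedge(P\setminus A)}\subset\hz_\sk.
\]
Let $\widehat\Gamma(\sa)$ be the space of families of based maps $E(A)\to\Omega^\infty\Sigma^\infty X(A)$, $A\in\sa$, which commute with inclusions. The space $E(A)$ is obtained from the union of the $E(A\setminus j)$ (from a point if $A=\varnothing$) by attaching one cell of dimension $|A|+|P|$. Hence there is an exact sequence like~\eqref{les}, with $\pi^s_*(\hz_{\sk_{A\cup Q}})$ in place of $\pi_*\mz(A)$. We denote its connecting map by $\widehat o_A$.

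By~\eqref{bd}, the maps $g_A\times\mathrm{id}$ pass to smash products. This defines $q\colon\Gamma(\sa)\to\widehat\Gamma(\sa)$, which takes $\iota$ to the constant family since $Q\ne\varnothing$. It maps one exact sequence to the other, and on the fibres it induces the earlier homomorphism $q$, up to sign.
\end{construction}

\begin{lemma}\label{proj}
Let $A\subset P$ be a minimal set not in $\sa$. For every $g\in\pi_d\Gamma(\sa)$ there is $g'\in\pi_d\Gamma(\sa)$ with $qg'=qg$ and $o_A(g')\in G_*(A\cup Q)$.
\end{lemma}

\begin{proof}
Since the $e_j$ are commuting idempotents, it suffices to find, for a given $j\in A\cup Q$, an element $g'$ with $qg'=qg$ and $o_A(g')=(1-e_j)o_A(g)$. For $j\in Q$ the map $e_j$ acts on all the spaces $\Gamma$ by composition and $qe_j$ is constant, so we take $g'=g-e_jg$.

Let $j\in A$. Let $U\subset D^2$ be the disc $|z-\frac12|\le\frac12$. Choose a map $a\colon D^2\to D^2$ with $a|_{S^1}=\mathrm{id}$ and $a(U)=1$, and an orientation-reversing homeomorphism $b\colon U\to D^2$. For each value of the parameter in $S^d$ and each $C\in\sa$, put $g'_C=g_C$ if $j\notin C$, and otherwise
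\[
g'_C(x_j,x')=\begin{cases}
g_C(a(x_j),x')&\text{for }x_j\notin U,\\
e_jg_C(b(x_j),x')&\text{for }x_j\in U.
\end{cases}
\]
On $\partial U$ both expressions equal $(1,g_{C\setminus j}(x'))$, and $g'$ satisfies~\eqref{bd}. The base point $\iota$ is replaced by $\iota\circ a$, and we move it back along the linear homotopy from $a$ to the identity. The same homotopy shows that $qg'=q(g\circ a)=qg$. The maps $a$ and $b$ define a map $S^2\to S^2\vee S^2$ of bidegree $(1,-1)$, and up to homotopy $f_{g'}$ is obtained from $f_g$ and $e_jf_g$ by means of this map. Lemma~\ref{add} and~\eqref{wh} give $o_A(g')=o_A(g)-e_jo_A(g)$.
\end{proof}

\begin{prop}\label{real}
Let $\sk\in B_\Delta$ be $r$-neighbourly with $r\ge2$, and let $k\le2r-1$. Let $P\ne\varnothing,[m]$ be a face with $d=m+k+1-2|P|\ge3$. Then every class in the image of
\[
\pi^s_{m+k}(\hz_{\sk\setminus P})\to\wh_{m+k}(\hz_{\sk\setminus P})=\wh_{k-1}(\sk\setminus P)\to\wh_{k-1}(\sk)
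\]
is the Hurewicz image of an iterated product.
\end{prop}

\begin{proof}
We first show that $q\colon\pi_d\Gamma(\sa)\to\pi_d\widehat\Gamma(\sa)$ is onto whenever $P\notin\sa$. This is trivial for the empty collection. Assume it for $\sa$, and let $A\ne P$ be a minimal set not in $\sa$. Then
\begin{equation}\label{range}
d+2|A|=|A\cup Q|+k+1-|P\setminus A|\le|A\cup Q|+2r-1.
\end{equation}
Given $\widehat g\in\pi_d\widehat\Gamma(\sa\cup\{A\})$, lift its restriction to $g\in\pi_d\Gamma(\sa)$. By Lemma~\ref{proj} we may assume that $o_A(g)\in G_{d+2|A|-1}(A\cup Q)$. By exactness $qo_A(g)=0$, so $o_A(g)=0$ by Lemma~\ref{stable} and~\eqref{range}. Thus $g$ extends to $\widetilde g\in\pi_d\Gamma(\sa\cup\{A\})$. The difference $\widehat g-q\widetilde g$ comes from $\pi^s_{d+2|A|}(\hz_{\sk_{A\cup Q}})$, so it lies in the image of $q$, again by Lemma~\ref{stable}. This completes the induction.

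Now let $\xi\in\pi^s_{m+k}(\hz_\sk)$ come from $\hz_{\sk\setminus P}=\bigcup_{A\ne P}X(A)$. We claim that $\xi$ maps to zero in $\pi_{d-1}\widehat\Gamma(\Delta(P))$. Writing $D^2=[0,1]\wedge S^1$, we get $E(A)=[0,1]^{\wedge A}\wedge S^{|P|}$. So $\widehat\Gamma(\Delta(P))$ is the $|P|$-fold loop space of the total homotopy fibre \cite[\S1]{Go} of the cube $A\mapsto\Omega^\infty\Sigma^\infty X(A)$. Let $X'$ be the cube with $X'(P)=\hz_\sk/\hz_{\sk\setminus P}$ and a point at all other vertices. The $X(A)$ are subcomplexes with $X(A)\cap X(A')=X(A\cap A')$, so $X\to X'$ is an equivalence on total homotopy cofibres. For a cube of spectra the total fibre is naturally the $|P|$-fold desuspension of the total cofibre. Hence replacing $X$ by $X'$ does not change the homotopy groups of $\widehat\Gamma(\Delta(P))$. Since $\xi$ vanishes in $X'(P)$, the claim follows.

By exactness, $\xi$ lies in the image of $\widehat o_P$. The first paragraph and Lemma~\ref{proj} now give $g\in\pi_d\Gamma(\partial\Delta(P))$ such that $w=o_P(g)$ lies in $G_{m+k}([m])$ and $qw=\xi$. The first property means that $h(w)\in\wh_{k-1}(\sk)$, and the second identifies $h(w)$ with the Hurewicz image of $\xi$. By~\eqref{wh}, $w\in[\mu_P,g_\varnothing]$. If $d\ge5$, then $w$ is an iterated product by Lemma~\ref{absorb}. If $d=3$ or $4$, then $g_\varnothing=0$, because $\zk$ is $4$-connected for a $2$-neighbourly complex. So $w$ is an iterated product in this case too.
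\end{proof}

\section{Realization of spheres by iterated products}

The following observation reduces the problem to neighbourly complexes; compare the treatment of Golod complexes in~\cite{IK3}.

\begin{lemma}\label{edge}
Let $\sk\in B_\Delta$, $m\ge3$ and $\{a,b\}\notin\sk$. Then $\wh_*(\sk)$ is generated by the images of $\wh_*(\sk_{[m]\setminus a})$ and $\wh_*(\sk_{[m]\setminus b})$. In particular, $\sk$ is not a circuit.
\end{lemma}

\begin{proof}
The two subcomplexes cover $\sk$ and intersect in $\sk_Q$, where $Q=[m]\setminus\{a,b\}$. Up to the suspension isomorphism, the Mayer--Vietoris boundary map is induced by the inclusion $\sk\subset\partial\Delta(a,b)*\sk_Q$. By Theorem~\ref{hochster}, it is the $[m]$-component of the homomorphism induced by $\zk\to S^3\times\mz_{\sk_Q}$. All classes of $\zk$ are spherical, and a spherical class of a product is a sum of classes of the factors. So the boundary map is zero. A proper subcomplex of a circuit has no nonzero cycles in the top dimension, which gives the last claim.
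\end{proof}

\begin{prop}\label{summand}
Let $\sk\in B_\Delta$ and $r\ge2$, and suppose that each missing face has either two or more than $r$ vertices. Let $k\le2r-1$, and suppose that $\sk_J$ is not an exceptional circuit of dimension $k-1$. Then $N\cdot\wh_{k-1}(\sk_J)\subset W(\sk)$ for some $N\ge1$ all of whose prime divisors $p$ satisfy $2p\le k-r+2$.
\end{prop}

\begin{proof}
We may assume that $J=[m]$ and $\wh_{k-1}(\sk)\ne0$. If $k=1$ or $m=k+1$, this group is generated by boundaries of simplices and Lemma~\ref{sweep} applies. So let $k\ge2$ and $m\ge k+2$.

Suppose that $\sk$ has a missing edge. By Lemmas~\ref{edge} and~\ref{sweep}, the group is generated by classes $h([\mu_j,\beta])$ with $\beta$ of dimension $m-1+k\ge5$. These lie in $W(\sk)$ by Lemma~\ref{absorb}.

Otherwise $\sk$ is $r$-neighbourly, and $k\ge r$. We claim that $\wh_{k-1}(\sk)$ is generated by the images of the groups $\wh_{k-1}(\sk\setminus P)$, where $P\in\sk$ and $r\le|P|\le k$. There are three cases.

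If $\sk$ has a face $I$ with $k+1$ vertices, take any $P\subset I$ with $|P|=k$. Subtracting a multiple of $\partial\Delta(I)$ removes $P$ from any cycle.

If $\sk$ has a maximal face $P$ with $|P|<k$, then $|P|\ge r$ and all $(k-1)$-cycles lie in $\sk\setminus P$.

In the remaining case $\sk$ is pure of dimension $k-1$, and is not a circuit. Let $H$ be its group of top cycles and let $c_P\colon H\to\Z$ be the coefficient of a maximal face $P$. If $H$ has rank one, some $c_P$ is zero. Suppose that the rank is at least two. As $H$ is a direct summand of the chain group, the $c_P$ generate $\mathrm{Hom}(H,\Z)$. So for each prime $p$ some $c_P$ and $c_{P'}$ are independent modulo $p$. After localization at $p$ the map $(c_P,c_{P'})$ is onto, and therefore $H=\ker c_P+\ker c_{P'}$. Since $p$ is arbitrary, the kernels of the $c_P$ generate $H$. The claim is proved.

For each such $P$ we have $m+k+1-2|P|\ge3$. Choose $v\notin P$. The complex $\sk\setminus P$ contains $I\cup v$ for all $I$ with $|I|\le r-1$, so its reduced homology vanishes below dimension $r-1$. Hence $\Sigma^\infty\hz_{\sk\setminus P}$ is $(m+r-1)$-connected. The stable stems of positive degree are finite and have no $p$-torsion below degree $2p-3$. By the Atiyah--Hirzebruch spectral sequence, the stable Hurewicz homomorphism in degree $m+k$ has finite cokernel, which has no $p$-torsion unless $2p-2\le k-r$. It remains to apply Proposition~\ref{real}.
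\end{proof}

\begin{theorem}\label{class}
Let $\sk\in B_\Delta$ and $r\ge2$, and suppose that each missing face has either two or more than $r$ vertices.
\begin{itemize}
\item[(a)] If $\dim\sk\le2r-2$, then $W(\sk)$ has finite index in $\ker\lambda$, and each prime $p$ dividing the index satisfies $2p\le\dim\sk-r+3$.
\item[(b)] If $\dim\sk\le r$, then $\wh_*(\zk)/W(\sk)\cong\Z^{c(\sk)}$. Thus $\sk\in\wdel$ if and only if no full subcomplex of $\sk$ is an exceptional circuit.
\end{itemize}
In particular, \textup{(b)} applies to every $\sk\in B_\Delta$ of dimension at most $2$.
\end{theorem}

\begin{proof}
We have $W(\sk)\subset\ker\lambda$ by Theorem~\ref{obstr}. The group $\ker\lambda$ is a sum of groups $\wh_{k-1}(\sk_J)$ with $k\le\dim\sk+1$, and Proposition~\ref{summand} applies to each of them. This gives~(a). In~(b) no prime satisfies the inequality, so $W(\sk)=\ker\lambda$. For $r=2$ the condition on missing faces is vacuous.
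\end{proof}

\begin{exm}\label{abr2}
The complex of Example~\ref{abr} is $3$-neighbourly and $3$-dimensional. A full subcomplex which is not a simplex has a maximal face with three vertices and contains the boundary of a tetrahedron. If it is a circuit, it must equal this boundary. So $c(\sk)=0$ and $\sk\in\wdel$, whereas $\sk\notin W_\Delta$ by~\cite{Ab}.
\end{exm}

\section{The smallest complex with an unrealizable sphere}

Let $\mathcal P$ be the six-vertex triangulation of $\R P^2$, with triangles
\[
123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346.
\]
Its moment-angle complex has torsion in homology and was described in~\cite{GPTW}. We remove the torsion by adding one triangle.

\begin{theorem}\label{least}
For $\sk=\mathcal P\cup\Delta(4,5,6)$ we have
\[
\zk\simeq(S^5)^{\vee9}\vee(S^6)^{\vee12}\vee(S^7)^{\vee3}\vee S^9,
\]
and no nonzero multiple of $S^9$ is a linear combination of coordinate Whitehead elements. On the other hand, for every $\mathcal L\in B_\Delta$ the group $W(\mathcal L)$ contains $\wh_n(\mz_{\mathcal L})$ for $n\le8$, and $\mathcal L\in\wdel$ if $\dim\mathcal L\le1$ or if $\mathcal L$ has at most five vertices.
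\end{theorem}

\begin{proof}
If $J\subsetneq[6]$ is not a face of $\mathcal P$, then its complement is a face. So $\mathcal P_J$ is a deformation retract of the complement of a closed simplex in $\R P^2$, which is a M\"obius band. There are $10$, $15$ and $6$ such sets with $3$, $4$ and $5$ elements respectively. Among them $1$, $3$ and $3$ contain $\{4,5,6\}$. For these sets $\partial\Delta(4,5,6)$ is a core of the band, so $\sk_J$ is contractible. For the others $\sk_J\simeq S^1$. The added triangle also kills $\pi_1(\R P^2)$, and $\sk$ has Euler characteristic $2$, so $\sk\simeq S^2$.

By~\cite{BBCG} we have $\Sigma\zk\simeq\bigvee_{J\ne\varnothing}\Sigma^{|J|+2}|\sk_J|$, which is the suspension of the stated wedge. We desuspend as in \cite[\S7]{Ab}. The space $\zk$ is $4$-connected, so $\pi_n(\zk)\to\pi_{n+1}(\Sigma\zk)$ is onto for $n\le9$. Hence $h$ is onto, and the decomposition follows.

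A generator of $H_2(\sk)$ reduces modulo $2$ to the only nonzero cycle, which is the sum of the ten triangles of $\mathcal P$. Its coefficient on $\Delta(4,5,6)$ is nonzero as well, since $H_2(\mathcal P)=0$. So $\sk$ is an exceptional circuit, and Theorem~\ref{obstr} applies to $S^9$.

For the remaining assertions it suffices to prove that $\wh_{k-1}(\mathcal L_J)\subset W(\mathcal L)$ if $k\le2$ or $|J|\le5$. For $|J|\le k+1$ this follows from Lemma~\ref{sweep}. Otherwise $k\le3$, and by Proposition~\ref{summand} with $r=2$ we need only check that $\mathcal L_J$ is not an exceptional circuit of dimension $k-1$. By Lemma~\ref{edge}, such a circuit would have no missing edge. There are no exceptional circuits with $k=1$, and those with $k=2$ are polygons with at least four vertices, which have missing edges.

Finally, let $k=3$ and $|J|=5$. A $2$-cycle on $J$ is a boundary in $\Delta(J)$, so its coefficients on the triangles $J\setminus\{i,j\}$ are $\pm(a_i-a_j)$ for some integers $a_i$. If the cycle is nonzero and $I$ is a nonempty level set of $a$, the support contains $\partial\Delta(I)*\partial\Delta(J\setminus I)$. A circuit must equal this join. As it has five vertices, one of the two sets has two elements and is a missing edge.
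\end{proof}

\section{An example of unrealizability by arbitrary products}

Let $[m]=P_1\sqcup P_2\sqcup P_3$, where $p_s=|P_s|\ge3$. We call the sets $P_s$ \emph{blocks}. Put $n=2m-3$ and
\[
\sn=\partial\Delta(P_1)*\partial\Delta(P_2)*\partial\Delta(P_3),\qquad
\sk=\sk(p_1,p_2,p_3)=\sn\cup\Delta(P_1)\cup\Delta(P_2)\cup\Delta(P_3).
\]
The missing faces of $\sk$ are the sets $P_s\cup j$ with $j\notin P_s$. The space $\mz_\sn$ is the product of the spheres $M_s=\partial(D^2)^{P_s}$ and has dimension $n$.

\begin{prop}\label{wedge}
The space $\zk$ is homotopy equivalent to a wedge of spheres. Exactly one of them has the top dimension $n$, and $H_n(\zk)$ is generated by $[\mz_\sn]$.
\end{prop}

\begin{proof}
Let $J\ne\varnothing$. The complex $\sn_J$ is a sphere if $J$ is a union of blocks, and a cone otherwise. If $J$ is a block, then $\sk_J$ is a simplex. If $P_s\subsetneq J$, then any $j\in J\setminus P_s$ cones off $\partial\Delta(P_s)$ in $\sn_J$. So $\wh_*(\sk_J)$ is free. It has a basis consisting of one class $\partial\Delta(P_s\cup j)$ for each $P_s\subsetneq J$, together with $[\sn_J]$ when $J$ is a union of two or three blocks. Only $[\sn]$ gives a class of dimension at least $n$ in $\zk$. The boundaries of simplices give spherical classes by Lemma~\ref{sweep}.

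The classes $[\sn_J]$ come from the subspace
\[
\mz_\sn\cup\bigcup_s(D^2)^{P_s}\simeq(M_1\times M_2\times M_3)/(M_1\vee M_2\vee M_3)=V\cup e^n,
\]
where $V=\bigvee_{s<t}M_s\wedge M_t$. The inclusion $V\to\prod_{s<t}M_s\wedge M_t$ is injective on $\pi_{n-1}$, since the remaining cells of the product have dimension at least $n+5$. The three projections extend this inclusion over $e^n$. So $e^n$ is attached trivially, and the classes $[\sn_J]$ are spherical too.
\end{proof}

For $w\in\pi_n(\zk)$ define $\deg w$ by $h(w)=\deg w\cdot[\mz_\sn]$. We compute this number in the manner of a triple linking number. Cohomology is now taken with coefficients in a field $\F$.

\begin{construction}\label{triple}
Let $E$ be a closed subset of a space $X$. Elements of $H^*(X,X\setminus E)$ are called classes \emph{supported in $E$}. By excision, $X$ can be replaced here by any open neighbourhood of $E$. Such a class can therefore be multiplied by a class defined only near $E$.

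Suppose that $A_s\subset C_s$, $s=1,2,3$, are open subsets of $X$ with
\begin{equation}\label{cover}
X=C_s\cup A_t\quad\text{for all }s\ne t,
\end{equation}
and let $\theta_s\in H^*(C_s,A_s)$. The closed set $X\setminus(A_2\cup A_3)$ lies in $C_1\cap C_2\cap C_3$. So $\theta_2\theta_3$ is a class on $X$ supported in this set, and it can be multiplied by $\theta_1$. Forgetting supports, we obtain a class $\{\theta_1,\theta_2,\theta_3\}\in H^*(X)$, which is natural under pullback. It depends on $\theta_1$ only through its image in $H^*(C_1)$. It is also the image of the product of all three relative classes, so the construction is symmetric up to sign. Hence it depends only on the images of the $\theta_s$ in $H^*(C_s)$.

For $X=\zk$ let $C_s$ be the set where some coordinate $z_j$, $j\in P_s$, is nonzero, and let $A_s$ be the set where all of them are nonzero. Then~\eqref{cover} holds, because the blocks are maximal faces. The space $(D^2\setminus0)^{P_s}$ is homotopy equivalent to a torus of dimension $p_s<2p_s-2$. So there is a unique class
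\[
\xi_s\in H^{2p_s-1}\bigl((D^2)^{P_s}\setminus0,\ (D^2\setminus0)^{P_s}\bigr)
\]
whose coboundary is the product of the orientation classes in $H^2(D^2,D^2\setminus0)$. We pull it back along the projection to $(D^2)^{P_s}$. The class $\{\xi_1,\xi_2,\xi_3\}\in H^n(\zk)$ restricts to an orientation class of $M_1\times M_2\times M_3$. Therefore
\begin{equation}\label{deg}
\langle\{\xi_1,\xi_2,\xi_3\},h(w)\rangle=\pm\deg w\quad\text{in }\F.
\end{equation}
\end{construction}

\begin{theorem}\label{main}
Let $\sk=\sk(p_1,p_2,p_3)$, and let $w\in\pi_n(\cpk)$ be a Whitehead element.
\begin{itemize}
\item[(a)] If $p_1,p_2,p_3$ are pairwise distinct, then $\deg w$ is even. Hence the sphere $S^n$ in a wedge decomposition of $\zk$ is not a linear combination of elements of higher Whitehead products, whatever their arguments are.
\item[(b)] For any $p_1,p_2,p_3\ge3$, if $w$ is coordinate, then $\deg w=0$.
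\end{itemize}
\end{theorem}

\begin{proof}
Take $\F=\F_2$ in case~(a) and $\F=\Q$ in case~(b). We must show that $\deg w=0$ in $\F$.

Let $w=f\omega$ with $f\colon T\to\cpk$. Choose a small closed ball $B$ in the top cell of $\Pi$, and let $\Pi_0$ be the complement of its interior. As $\Pi_0$ deformation retracts onto $T$, we may regard $f$ as a map on $\Pi_0$. After a homotopy, $f|_{\partial B}=\rho z$, where $z\colon\partial B\to\zk$ represents $w$. Extend $z$ to a map $B\to(D^2)^m$, and extend $f$ by $\rho z$ to a map $\Pi\to(\C P^\infty)^m$.

The generator of $H^2(\C P^\infty)$ lifts uniquely to a class relative to the affine chart where the first homogeneous coordinate is nonzero. Let $O_j\subset\Pi$ be the preimage of this chart under the $j$-th component of $f$. We get classes $\tau_j\in H^2(\Pi,O_j)$ lifting $\ell_j$. On $B$ the set $O_j$ is given by $z_j\ne0$, and $\tau_j$ is the pullback of the orientation class of $(D^2,D^2\setminus0)$. Put
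\[
A_s=\bigcap_{j\in P_s}O_j,\qquad C_s=\bigcup_{j\in P_s}O_j,\qquad\tau_I=\prod_{j\in I}\tau_j,
\]
so that $\tau_{P_s}\in H^{2p_s}(\Pi,C_s)$. For $x\in\Pi_0$ the set $\{j\mid x\notin O_j\}$ is a face of $\sk$. Hence the intersections of $A_s$ and $C_s$ with $\Pi_0$ satisfy~\eqref{cover}.

\smallskip
\emph{Step 1. At most one of $\ell_{P_1},\ell_{P_2},\ell_{P_3}$ is nonzero. If $\ell_{P_s}\ne0$ and $a,b\in P_s$ are distinct, then the following ideals of $H^*(\Pi)$ coincide:}
\begin{equation}\label{ideal}
(\ell_a)\cap(\ell_b)=(\ell_a\ell_b).
\end{equation}

Suppose that $\ell_{P_s}\ne0$. By~\eqref{sr}, $\ell_{P_s}\ell_j=0$ for all $j\notin P_s$. In case~(b) this forces $\ell_j=0$ for these $j$. In case~(a) the ring $H^*(\Pi;\F_2)$ is an exterior algebra, and any basis of $H^2(\Pi;\F_2)$ can be included in a system of exterior generators. So a product of two-dimensional classes is nonzero exactly when they are linearly independent. It follows that the span of $\ell_1,\dots,\ell_m$ has dimension $p_s$, and this determines $s$. In both cases $H^*(\Pi)$ is a tensor product of two algebras, one containing $\ell_a$ and the other containing $\ell_b$. This gives~\eqref{ideal}.

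We renumber the blocks so that $\ell_{P_2}=\ell_{P_3}=0$.

\smallskip
\emph{Step 2. For $s=2,3$ there is $\theta_s\in H^{2p_s-1}(C_s,A_s)$ with $\delta\theta_s=\tau_{P_s}$.}

By the exact sequence of the triple $(\Pi,C_s,A_s)$, we need to show that $\tau_{P_s}$ vanishes in $H^*(\Pi,A_s)$. Each $\tau_j$ with $j\in P_s$ defines an element of this ring, and multiplication by it is the same as multiplication by $\ell_j$. In case~(b) we have $\ell_c=0$ for some $c\in P_s$, so $\tau_{P_s}=\tau_{P_s\setminus c}\,\ell_c=0$. In case~(a) we have $\ell_c=\sum_{a\in I}\ell_a$ for some $c\in P_s$ and $I\subset P_s\setminus c$. Since $p_s\ge3$, the sets $P_s\setminus\{a,c\}$ are nonempty, and
\[
\tau_{P_s}=\sum_{a\in I}\tau_{P_s\setminus c}\,\ell_a=\sum_{a\in I}\tau_{P_s\setminus\{a,c\}}\,\ell_a^2=0.
\]

As in Construction~\ref{triple}, $u=\theta_2\theta_3$ is a class on $\Pi_0$ supported in $\Pi_0\setminus(A_2\cup A_3)$. Recall that $H^i(\Pi)=H^i(\Pi_0)$ for $i\le n$. So $u$ also defines a class in $H^{2p_2+2p_3-2}(\Pi)$.

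\smallskip
\emph{Step 3. We have $\langle\ell_{P_1}u,[\Pi]\rangle=\pm\deg w$.}

Represent $\tau_{P_1}$ by a singular cocycle $\varphi$ vanishing on $C_1$. Represent $u$ by a cocycle on $\Pi_0$ vanishing on $\Pi_0\cap(A_2\cup A_3)$. Its cohomology class extends to $\Pi$, so the cocycle itself extends to a cocycle $\psi$ on $\Pi$. Write the fundamental cycle as a sum of chains $[\Pi_0]+[B]$. Subdivide it so that each simplex of $[\Pi_0]$ lies in $C_1$ or in $A_2\cup A_3$. Then $\varphi\psi$ vanishes on $[\Pi_0]$. On the ball we have $\varphi=\delta\gamma$ for some cochain $\gamma$, and so
\[
\langle\varphi\psi,[\Pi]\rangle=\langle\delta(\gamma\psi),[B]\rangle=\pm\langle\gamma\psi,[\partial B]\rangle.
\]

Since $B$ is contractible, the map $\delta\colon H^{2p_s-1}(B\cap C_s)\to H^{2p_s}(B,B\cap C_s)$ is an isomorphism. It takes $z^*\xi_s$ to $\tau_{P_s}$. Hence $\gamma|_{B\cap C_1}$ represents $z^*\xi_1$, and for $s=2,3$ the classes $\theta_s$ and $z^*\xi_s$ have the same image in $H^*(B\cap C_s)$. Construction~\ref{triple} for $X=\partial B$ now gives
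\[
\langle\gamma\psi,[\partial B]\rangle=\langle\{z^*\xi_1,\theta_2,\theta_3\},[\partial B]\rangle=\langle z^*\{\xi_1,\xi_2,\xi_3\},[\partial B]\rangle,
\]
which equals $\pm\deg w$ by~\eqref{deg}.

\smallskip
\emph{Step 4. We have $\ell_{P_1}u=0$ in $H^*(\Pi)$.}

We may assume that $\ell_{P_1}\ne0$. For $j\in P_1$ the class $\tau_j|_{\Pi_0}$ is supported in $\Pi_0\setminus O_j$, which lies in $C_2\cap C_3$ by~\eqref{cover}. So we can form the products $\tau_j\theta_2$ and $\tau_j\theta_3$. Let $y_j$ and $y'_j$ be their images in $H^*(\Pi_0)$. For distinct $a,b,c\in P_1$ we have
\begin{equation}\label{rel}
\ell_ay_b=\ell_by_a,\qquad y_by'_c=\ell_b\ell_cu,\qquad\ell_{P_1\setminus c}\,y'_c=0.
\end{equation}
Indeed, both sides of the first relation come from $\tau_a\tau_b\theta_2$, and both sides of the second come from $\tau_b\tau_c\theta_2\theta_3$. The left side of the third comes from $\tau_{P_1}\theta_3$. Here $\tau_{P_1}$ is supported in $\Pi_0\setminus C_1\subset A_3$, while $\theta_3$ vanishes on $A_3$.

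The relations~\eqref{rel} have degrees $2p_2+3$, $2p_2+2p_3+2$ and $2p_1+2p_3-1$. These are at most $n$ because all $p_s\ge3$, so the relations hold in $H^*(\Pi)$. By the first of them and~\eqref{ideal}, $\ell_ay_b=\ell_a\ell_by$ for some $y\in H^*(\Pi)$. The other two give
\[
\ell_{P_1}u=\ell_{P_1\setminus\{a,b,c\}}\,\ell_ay_by'_c=y\,\ell_{P_1\setminus c}\,y'_c=0.
\]

Steps 3 and 4 show that $\deg w=0$ in $\F$. In any wedge decomposition of $\zk$ the sphere $S^n$ has degree $\pm1$, which gives the last assertion of~(a).
\end{proof}

Allowing compositions does not help. A composite $S^n\to S^d\to\cpk$ with $3\le d<n$ lifts to $\zk$ through $S^d$ and has degree zero. For $d=2$ the same holds, because $S^n\to S^2$ factors through the Hopf map. So in case~(a), for instance for $\sk(3,4,5)$, the homotopy classes of dimension less than $n$ do not generate $\pi_n(\cpk)$ under sums, compositions and higher Whitehead products.

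\begin{exm}\label{sharp}
The complex $\sk(3,3,3)\in B_\Delta$ is $r$-neighbourly with $r=3$ and has dimension $5=2r-1$. The argument of Example~\ref{abr2} shows that it has no exceptional circuits among its full subcomplexes. Nevertheless $W(\sk)$ has infinite index in $\wh_*(\zk)$ by Theorem~\ref{main}(b). So Theorem~\ref{class}(a) fails in dimension $2r-1$.
\end{exm}

We do not know how to describe $\wdel$ in general. We also do not know whether, for every $\sk\in B_\Delta$, some nonzero multiple of each sphere is a linear combination of Whitehead elements with arbitrary arguments.

\end{document}
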